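\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\title{A short proof of optimal blowup stability for supercritical wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Wf}{\mathbf{W}}
\newcommand{\af}{\mathbf{a}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gf}{\mathbf{g}}
\newcommand{\uf}{\mathbf{u}}
\newcommand{\vf}{\mathbf{v}}
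\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
Donninger and Wallauch proved that the explicit self-similar wave map from
$(1+4)$-dimensional Minkowski space into the $4$-sphere is stable under
corotational perturbations that are small in the critical Sobolev space. We give
a short proof of their theorem. The Strichartz estimates for the linearized flow
follow from Duhamel's formula and exponential decay half a derivative above
scaling, so no resolvent has to be constructed. We also include an elementary
proof of the required mode stability.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A smooth map $U$ from a region of Minkowski space $\R\times\R^4$ into
$\mathbb S^4\subset\R^5$ is a \emph{wave map} if
\begin{equation}\label{eq:wm}
  \partial^\mu\partial_\mu U+(\partial^\mu U\cdot\partial_\mu U)U=0,
\end{equation}
where $\mu$ is summed from $0$ to $4$, $\partial^0=-\partial_0$, and
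$\partial^j=\partial_j$ for $j\geq1$. Smooth initial data for this equation may
develop singularities in finite time. To write down an example, let
\[
  E:\R^4\to\mathbb S^4,\qquad
  E(y):=\begin{pmatrix}\sin(|y|)\frac{y}{|y|}\\ \cos(|y|)\end{pmatrix},
\]
be the exponential map at the north pole. For each $T>0$,
\[
  U_*^T(t,x):=E\big(xu_*^T(t,x)\big),\qquad
  u_*^T(t,x):=\frac{2}{|x|}\arctan\left(\frac{|x|}{\sqrt2\,(T-t)}\right),
\]
is a self-similar wave map whose gradient blows up at $(T,0)$, see
\cite{Sha88,TurSpe90,BizBie15}. Donninger and Wallauch \cite{DonWal22} showed that
this blowup persists under perturbations that are small only at the
scaling-critical regularity. Our aim is to prove their result by elementary
means. We denote by $\B^d_R$ the open ball of radius $R$ about $0\in\R^d$ and by
\[
  \Omega_T^d:=\{(t,x)\in[0,\infty)\times\R^d: t<T+|x|\}
\]
the complement of the forward lightcone of $(T,0)$ in $[0,\infty)\times\R^d$.

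\begin{thm}[{\cite[Theorem 1.1]{DonWal22}}]\label{thm:main}
There are $\delta_0,M>0$ with the following property. Given smooth radial
functions $f:\R^4\to[-\frac32,\frac32]$ and $g:\R^4\to\R$, put
\[
  F(x)=\begin{pmatrix}\sin(|x|f(x))\frac{x}{|x|}\\ \cos(|x|f(x))\end{pmatrix},
  \qquad
  G(x)=\begin{pmatrix}\cos(|x|f(x))g(x)x\\ -\sin(|x|f(x))|x|g(x)\end{pmatrix},
\]
and suppose that, for some $\delta\in(0,\delta_0)$,
\[
  \|(F,G)-(U_*^1(0,.),\partial_0U_*^1(0,.))\|_{H^2\times H^1(\B^4_{1+\delta})}
  \leq\frac{\delta}{M}.
\]
Then, for some $T\in[1-\delta,1+\delta]$, there is a unique smooth wave map
$U:\Omega^4_T\to\mathbb S^4$ with $U(0,.)=F$ and $\partial_0U(0,.)=G$ on $\R^4$,
and it obeys
\begin{align*}
  \int_0^T\left\||.|^{-\frac56}\big(U(t,.)-U_*^T(t,.)\big)
  \right\|_{L^{12}(\B^4_{T-t})}^2dt&\leq M\delta^2,\\
  \int_0^T\left\||.|^{-\frac12}\big(\partial_jU(t,.)-\partial_jU_*^T(t,.)\big)
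  \right\|_{L^{4}(\B^4_{T-t})}^2dt&\leq M\delta^2,\qquad j\in\{1,2,3,4\}.
\end{align*}
\end{thm}

\subsection{Discussion} We comment on how our proof differs from the original one.

\subsubsection{Strichartz estimates}
Most of \cite{DonWal22} is spent on Strichartz estimates for the equation
linearized at the blowup solution. They are derived from an asymptotic
construction of the resolvent by means of Bessel functions, followed by bounds on
a long list of oscillatory integrals. Here all of this is replaced by Lemma
\ref{lem:free} and Proposition \ref{prop:strichartz}, which use only Plancherel's
theorem and Young's inequality on top of standard theory.

\subsubsection{Mode stability}
In \cite{DonWal22} the absence of unstable modes is quoted from
\cite{CosDonGlo17}, where it is proved by passing to a supersymmetric partner
problem and estimating a quasi-solution of a recurrence. Proposition
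\ref{prop:mode} gives a direct proof for the case at hand, which can be checked by
hand.

\subsubsection{The nonlinear problem}
We need a single Strichartz norm. The nonlinear remainder satisfies a purely
quadratic estimate in this norm, with no smallness assumption.

\subsubsection{What is assumed}
No result on the stability of blowup is used. Apart from Sobolev's and Hardy's
inequalities, Frobenius' method, and the classical theory of smooth solutions
recalled in Section \ref{sec:away}, we quote two theorems. These are the
Strichartz estimate \eqref{eq:KT} for the free wave equation and the description
of quasi-compact semigroups in Theorem \ref{thm:EN}.

\subsection{Related results}
The local theory of corotational wave maps at critical regularity goes back to
\cite{ShaTah94}. Stability of self-similar blowup in stronger norms was first
proved in \cite{Don11,DonSchAic12}, conditionally on mode stability, which was
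then established in \cite{CosDonXia16,CosDonGlo17}. For perturbations without
symmetry see \cite{DonMos26}. Stability at critical regularity begins with
Donninger's work \cite{Don17} on the energy-critical wave equation. His resolvent
method was developed further in \cite{DonRao20,DonWal22,Wal22,DonWal25,Wal24} and
was recently applied to forward self-similar solutions in \cite{SanSchWal26}. The
most general estimates of this kind for backward lightcones are those of Wallauch
\cite{Wal24}. All earlier proofs of Theorem \ref{thm:main}, or of the linear
estimates behind it, that we know of rest on this method.

Several ingredients of our argument come from earlier work. The reduction to six
dimensions, the one-dimensional argument away from the center, the positivity
argument that excludes a Jordan block, and the Lyapunov--Perron scheme with a
variable blowup time all follow \cite{DonWal22} and its predecessors. Similarity
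coordinates on the whole space, with homogeneous Sobolev norms above scaling and
the potential as a compact perturbation, were introduced by Glogi\'c \cite{Glo25}.
A space above scaling also serves to locate the spectrum in \cite{Wal24}.
Deducing Strichartz estimates from a smoothing estimate in the sense of Kato
\cite{Kat66} through Duhamel's formula is a familiar device for self-adjoint
operators \cite{RodSch04,BurPlaStaTah03}. Splitting a solution into a free wave
and a smoother remainder goes back at least to Bourgain \cite{Bou98}, and
Bringmann \cite{Bri20} used it for randomly perturbed blowup. Finally, the study
of modes through the Taylor coefficients of a Heun equation, after a M\"obius
transformation, is taken from \cite{Biz05,CosDonGlo17}. Our contributions are the
transfer of subcritical decay to critical Strichartz estimates in Section
\ref{sec:strichartz} and the normalization of the recurrence in Section
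\ref{sec:ode}.

\subsection{Outline of the proof}

\subsubsection{Reduction to a scalar equation}
Let $u(t,.)$ be smooth and radial, and regard it as a function on $\R^4$ or on
$\R^6$, as convenient. It is well known that $U(t,x)=E(xu(t,x))$ solves
Eq.~\eqref{eq:wm} if $u$ solves
\begin{equation}\label{eq:u}
  \Box u=N(x,u),\qquad N(x,u):=\frac{6ru-3\sin(2ru)}{2r^3},
\end{equation}
where $\Box=\partial_t^2-\Delta$, $x\in\R^6$, and $r=|x|$. The function $u_*^T$ is a
solution. We record that
\begin{equation}\label{eq:N}
  N(x,u)=6u^3\int_0^1(1-s)^2\cos(2s|xu|)\,ds,\qquad
  \partial_uN(x,u)=\frac{6\sin^2(ru)}{r^2}.
\end{equation}
In particular, $N$ is smooth on $\R^6\times\R$. Writing
$u[t]:=(u(t,.),\partial_tu(t,.))$, we will deduce Theorem \ref{thm:main} from the
following statement.

\begin{thm}\label{thm:reduced}
There are $\delta_0,M_0>0$ with the following property. If
$f,g\in C^\infty(\R^6)$ are radial, $\delta\in(0,\delta_0)$, and
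\[
  \|(f,g)-u_*^1[0]\|_{H^2\times H^1(\B^6_{1+\delta})}\leq\frac{\delta}{M_0},
\]
then there are a $T\in[1-\delta,1+\delta]$ and a smooth radial solution
$u:\Omega_T^6\to\R$ of Eq.~\eqref{eq:u} with $u[0]=(f,g)$ such that
$\varphi:=u-u_*^T$ satisfies
\[
  \int_0^T\Big(\|\varphi(t,.)\|_{L^{12}(\B^6_{T-t})}^2
  +\||.|^{-1}\varphi(t,.)\|_{L^4(\B^6_{T-t})}^2
  +\|\nabla\varphi(t,.)\|_{L^4(\B^6_{T-t})}^2\Big)dt\leq M_0\delta^2.
\]
\end{thm}

\subsubsection{The main steps}
In similarity coordinates, the linearized equation is a free wave equation
perturbed by a decaying potential $V$. We proceed as follows.
\begin{itemize}
\item On $\dot H^{5/2}\times\dot H^{3/2}(\R^6)$ the free flow decays exponentially
and the potential is a compact perturbation. By mode stability, the linearized
flow decays exponentially as well, except in the one direction that corresponds
to a change of $T$.
\item A free wave $\phi^0$ with data in the critical space
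$\dot H^2\times\dot H^1(\R^6)$ satisfies $V\phi^0\in L^2_\tau\dot H^{3/2}$. The
reason is that each frequency drifts to zero at an exponential rate and therefore
stays near $1$ only for a bounded time.
\item The difference between the linearized and the free evolution is driven by
$V\phi^0$. Once the unstable direction is corrected, it therefore lies in
$L^2_\tau\dot H^{5/2}$, and this space embeds into the Strichartz space
$L^2_\tau\dot W^{1,4}$.
\item A contraction in $L^2_\tau\dot W^{1,4}$ solves the nonlinear problem, the
intermediate value theorem selects $T$, and energy estimates give smoothness.
\end{itemize}

\subsubsection{Notation}
Function spaces are taken over $\R^6$ unless a domain is indicated, and a prime
denotes the radial derivative. Let $\Hc^s$ be the space of radial pairs in
$\dot H^s\times\dot H^{s-1}$. We write $\dot W^{1,4}$ for the space of radial
$\phi\in L^{12}$ with $\nabla\phi\in L^4$, normed by $\|\nabla\phi\|_{L^4}$, and we
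set $\X:=L^2(\R_+,\dot W^{1,4})$. Sobolev's and Hardy's inequalities read
\begin{equation}\label{eq:sob}
  \|\phi\|_{L^{12}}+\||.|^{-1}\phi\|_{L^4}\lesssim\|\nabla\phi\|_{L^4}
  \lesssim\|\phi\|_{\dot H^{5/2}}.
\end{equation}
Functions are real-valued, except in the spectral theory of Section \ref{sec:ode}.

\section{Solutions away from the center}\label{sec:away}

We will use two classical facts. First, a smooth solution of Eq.~\eqref{eq:wm} or
Eq.~\eqref{eq:u} on a compact, possibly truncated, backward lightcone is determined
by its data on the base. Indeed, the difference $z$ of two solutions satisfies
$|\Box z|\lesssim|z|+|\nabla_{t,x}z|$, and the local energy inequality applies.
Since $\Omega_T^d$ contains the backward lightcone of each of its points, this
already proves the uniqueness in Theorem \ref{thm:main}.

Second, for radial data in $C_c^\infty(\R^6)$, Eq.~\eqref{eq:u} has a maximal smooth
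radial solution on $[0,T_+)\times\R^6$, with $0<T_+\leq\infty$. Its support spreads
at most at unit speed, and it is unbounded if $T_+<\infty$. This is the usual
consequence of a contraction in $H^4\times H^3$ and Moser's inequality,
cf.~\cite[Section 6.4]{Hor97}.

Outside the forward lightcone of the center no singularity can form.

\begin{lem}\label{lem:away}
Let $t_0\geq0$ and let $f,g\in C^\infty(\R^6)$ be radial. Then Eq.~\eqref{eq:u} has a
unique smooth radial solution on $\{(t,x):0\leq t-t_0<|x|\}$ with $u[t_0]=(f,g)$.
\end{lem}

\begin{proof}
For $w=r^{5/2}u$ the equation becomes
\[
  \partial_t^2w-\partial_r^2w=H(r,w):=-\tfrac{15}{4}r^{-2}w+r^{5/2}N(x,r^{-5/2}w).
\]
Here $H$ is smooth for $r>0$, and $|\partial_wH|\leq10r^{-2}$ by Eq.~\eqref{eq:N}. If
$w^0$ is the free one-dimensional wave with the same data, we have to solve
\[
  w(t,r)=w^0(t,r)+\frac12\int_{t_0}^t\int_{r-t+s}^{r+t-s}H(y,w(s,y))\,dy\,ds.
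\]
On a closed characteristic triangle with base in $(0,\infty)$, $H$ is globally
Lipschitz in $w$. Hence the Picard iterates converge uniformly to the unique
continuous solution. This solution is smooth because the double integral maps
$C^k$ to $C^{k+1}$. The triangles exhaust the stated region.
\end{proof}

\section{Semigroup theory and free estimates}

\subsection{Similarity coordinates}
For $T>0$ and $(t,x)\in[0,T)\times\R^6$ we set
\begin{equation}\label{eq:sim}
  \tau=\log\frac{T}{T-t},\qquad\xi=\frac{x}{T-t},\qquad
  \Psi(\tau)(\xi)=\begin{pmatrix}(T-t)u(t,x)\\ (T-t)^2\partial_tu(t,x)\end{pmatrix},
\end{equation}
as well as $\rho=|\xi|$ and $\Lambda=\xi\cdot\nabla=\rho\partial_\rho$. This change
of variables preserves our Strichartz norm:
\begin{equation}\label{eq:scale}
  \int_0^T\|\nabla u(t,.)\|_{L^4}^2\,dt
  =\int_0^\infty\|\nabla\psi_1(\tau)\|_{L^4}^2\,d\tau.
\end{equation}
The solution $u_*^T$ turns into a static solution $\Psi_*$ with first component
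$\psi_*=\rho^{-1}\theta_*$, where $\theta_*(\rho)=2\arctan(\rho/\sqrt2)$. In terms of
$\Phi=(\phi_1,\phi_2):=\Psi-\Psi_*$, Eq.~\eqref{eq:u} is equivalent to
\begin{equation}\label{eq:Phi}
  \partial_\tau\Phi=\Lf\Phi+(0,\Nc(\phi_1)),\qquad\Lf:=\Lf_0+\Lf',
\end{equation}
where
\[
  \Lf_0\uf:=\begin{pmatrix}u_2-(\Lambda+1)u_1\\ \Delta u_1-(\Lambda+2)u_2\end{pmatrix},
  \qquad
  \Lf'\uf:=\begin{pmatrix}0\\ Vu_1\end{pmatrix},\qquad
  V:=\partial_uN(\xi,\psi_*)=\frac{48}{(2+\rho^2)^2},
\]
and $\Nc(\phi):=N(\xi,\psi_*+\phi)-N(\xi,\psi_*)-V\phi$.

If $v$ solves $\Box v=0$ with $v[0]=\ff$, we define
\[
  [\Sf_0(\tau)\ff](\xi):=
  \begin{pmatrix}e^{-\tau}v(1-e^{-\tau},e^{-\tau}\xi)\\
  e^{-2\tau}(\partial_tv)(1-e^{-\tau},e^{-\tau}\xi)\end{pmatrix}.
\]
For $s\in\{2,\frac52\}$ this is a strongly continuous semigroup on $\Hc^s$. Its
generator is $\Lf_0$, acting in the sense of distributions on its maximal domain.
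The free wave flow is isometric on $\Hc^s$, so by scaling
\begin{equation}\label{eq:S0}
  \|\Sf_0(\tau)\ff\|_{\Hc^s}=e^{(2-s)\tau}\|\ff\|_{\Hc^s}.
\end{equation}

\begin{lem}\label{lem:V}
The operator $\Lf'$ is compact on $\Hc^{5/2}$. Moreover, for all $\phi\in\dot H^2$,
\begin{equation}\label{eq:V}
  \|V\phi\|_{\dot H^{3/2}}^2\lesssim
  \int_{\R^6}\min\{|\zeta|^3,|\zeta|^5\}|\widehat\phi(\zeta)|^2\,d\zeta.
\end{equation}
\end{lem}

\begin{proof}
The function $(1+\rho^2)^{1/2}V$ and its derivatives are $O((1+\rho)^{-3})$ and hence
belong to $L^p$ for all $p>2$. The norm $\|\phi\|_{\dot H^{5/2}}$ controls $\phi$ in
$L^{12}$, $\nabla\phi$ in $L^4$, and $\nabla^2\phi$ in $L^{12/5}$. Thus, H\"older's
inequality gives
\begin{equation}\label{eq:Vlow}
  \|(1+\rho^2)^{1/2}V\phi\|_{H^2}\lesssim\|\phi\|_{\dot H^{5/2}}.
\end{equation}
By Rellich's theorem and the weight, $\phi\mapsto V\phi$ is compact from
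$\dot H^{5/2}$ to $L^2$, and by interpolation with $H^2$ it is compact into
$H^{3/2}$. This is the first claim.

For the second, split $\phi$ into the frequencies $|\zeta|\leq1$ and $|\zeta|>1$.
Apply Eq.~\eqref{eq:Vlow} to the first part. For the second part, use that
multiplication by $V$ is bounded on $L^2$ and on $H^2$, hence on $H^{3/2}$.
\end{proof}

\subsection{Estimates for the free flow}
Solutions of $\Box v=0$ on $\R\times\R^6$ satisfy
\begin{equation}\label{eq:KT}
  \|v\|_{L^2(\R,L^4)}\lesssim\|v[0]\|_{\dot H^1\times L^2},
\end{equation}
see \cite[Corollary 1.3]{KeeTao98}. (The pair $(2,4)$ is wave admissible since
$\frac12+\frac58\leq\frac54$.) We combine this with a smoothing estimate.

\begin{lem}\label{lem:free}
For $\ff\in\Hc^2$ and radial $h\in L^1(\R_+,\dot H^1)$, let
\begin{equation}\label{eq:Phi0}
  \Phi^0(\tau):=\Sf_0(\tau)\ff+\int_0^\tau\Sf_0(\tau-\sigma)(0,h(\sigma))\,d\sigma.
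\end{equation}
Then $\Phi^0\in C([0,\infty),\Hc^2)$ and
\[
  \|\phi_1^0\|_{\X}+\|\Lf'\Phi^0\|_{L^2(\R_+,\Hc^{5/2})}
  \lesssim\|\ff\|_{\Hc^2}+\|h\|_{L^1(\R_+,\dot H^1)}.
\]
\end{lem}

\begin{proof}
Continuity is clear, and by Minkowski's inequality we may assume $h=0$. Let $v$ be
the free wave with $v[0]=\ff$. The bound in $\X$ follows from Eq.~\eqref{eq:scale}
and Eq.~\eqref{eq:KT}, applied to $\nabla v$.

For the second term, note that for all $t$,
\[
  |\eta|^2|\widehat v(t,\eta)|\leq
  b(\eta):=|\eta|^2|\widehat{f_1}(\eta)|+|\eta||\widehat{f_2}(\eta)|,
  \qquad\|b\|_{L^2}\lesssim\|\ff\|_{\Hc^2}.
\]
The Fourier transform of $\phi_1^0(\tau)$ is
$e^{5\tau}\widehat v(1-e^{-\tau},e^\tau\zeta)$. Substituting $\eta=e^\tau\zeta$ in
Eq.~\eqref{eq:V}, we find
\[
  \|\Lf'\Phi^0(\tau)\|_{\Hc^{5/2}}^2=\|V\phi_1^0(\tau)\|_{\dot H^{3/2}}^2
  \lesssim\int_{\R^6}\min\left\{\frac{e^\tau}{|\eta|},\frac{|\eta|}{e^\tau}\right\}
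  b(\eta)^2\,d\eta.
\]
For each $\eta\neq0$, the integral of the minimum over $\tau\in\R$ equals $2$.
\end{proof}

\section{ODE analysis}\label{sec:ode}

In this section $\Lf$ acts on the complexification of $\Hc^{5/2}$. As a bounded
perturbation of $\Lf_0$, it generates a strongly continuous semigroup $\Sf$. The
eigenvalue equation $\Lf\uf=\lambda\uf$ says that $u_2=(\Lambda+\lambda+1)u_1$ and
that $u=u_1$ solves
\begin{equation}\label{eq:mode}
  \Delta u-(\Lambda+\lambda+1)(\Lambda+\lambda+2)u+Vu=0,
\end{equation}
that is,
\[
  (1-\rho^2)u''+\left(\frac5\rho-(2\lambda+4)\rho\right)u'
  +\big(V-(\lambda+1)(\lambda+2)\big)u=0.
\]
A direct computation shows that $\Lf\gf=\gf$ for
\[
  \gf(\xi):=\left(\frac{1}{2+\rho^2},\frac{4}{(2+\rho^2)^2}\right),
  \qquad\gf\in\Hc^2\cap\Hc^{5/2}.
\]

\begin{lem}\label{lem:analytic}
Let $\Re\lambda\geq0$ and let $u\in H^2_{\mathrm{loc}}(\R^6)$ be a radial solution of
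Eq.~\eqref{eq:mode}. Then $u$ is an analytic function of $\rho^2\in[0,\infty)$, and
it is determined by $u(0)$.
\end{lem}

\begin{proof}
The Frobenius indices at $\rho=0$ are $0$ and $-4$. Since $\rho^{-4}$ is not square
integrable near $0\in\R^6$, on $[0,1)$ the function $u$ is a multiple of the even
analytic solution with value $1$ at $0$.

The indices at $\rho=1$ are $0$ and $\frac32-\lambda$. Consider a solution on one
side of $\rho=1$ that does not extend analytically to this point. Its leading
nonanalytic term is a nonzero multiple of $|1-\rho|^{3/2-\lambda}$, or of
$|1-\rho|^{3/2-\lambda}\log|1-\rho|$ if $\lambda\in\{\frac12,\frac32\}$. As
$\Re\lambda\geq0$, its second derivative is not square integrable. Hence both
$u|_{(0,1)}$ and $u|_{(1,\infty)}$ extend analytically to $\rho=1$. Since $u$ is
$C^1$ there, the difference of the two extensions vanishes to at least second
order. Both indices have real part less than $2$, so the difference is zero.
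\end{proof}

\subsection{Mode stability}

\begin{prop}\label{prop:mode}
If $\Re\lambda\geq0$ and $\lambda\neq1$, then $\lambda$ is not an eigenvalue of $\Lf$.
\end{prop}

\begin{proof}
Otherwise, Lemma \ref{lem:analytic} yields a solution $u$ of Eq.~\eqref{eq:mode}
that is analytic in $\rho^2\in[0,1]$, with $u(0)=1$. In the variable
$z=\rho^2/(2+\rho^2)$ we have
\[
  \Lambda=2z(1-z)\partial_z,\qquad
  \Delta=\frac{1-z}{2z}\Lambda(\Lambda+4),\qquad V=12(1-z)^2.
\]
The coefficient of $\partial_z^2$ in Eq.~\eqref{eq:mode} is $2z(1-3z)(1-z)^2$, so the
only singular points in the disc $|z|<1$ are $0$ and $\frac13$. As $u$ is holomorphic
near the segment $[0,\frac13]$, it extends holomorphically to the whole disc.
Consequently, with $\kappa:=\frac{\lambda+1}{2}$,
\begin{equation}\label{eq:series}
  u=\sum_{n=0}^\infty a_nw_n,\qquad w_n:=z^n(1-z)^\kappa,\qquad a_0=1,\qquad
  \limsup_{n\to\infty}|a_n|^{1/n}\leq1.
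\end{equation}
We will show that the coefficients grow exponentially.

Put $\nu_n:=n+\kappa$. From $\frac12\Lambda w_n=nw_n-\nu_nw_{n+1}$ and
$w_{n+1}=zw_n$ we get
\begin{align*}
  \tfrac14\Lambda(\Lambda+4)w_n
  &=\big[n(n+2)-(2n+3)\nu_nz+\nu_n(\nu_n+1)z^2\big]w_n,\\
  \tfrac14(\Lambda+\lambda+1)(\Lambda+\lambda+2)w_n
  &=\nu_n(1-z)\big[\nu_n+\tfrac12-(\nu_n+1)z\big]w_n.
\end{align*}
Thus, the left-hand side of Eq.~\eqref{eq:mode}, divided by $2(1-z)$, sends $w_n$ to
\[
  n(n+2)w_{n-1}-\big[2\nu_n^2+(2n+4)\nu_n-6\big]w_n+3(\nu_n+2)(\nu_n-1)w_{n+1}.
\]
With $a_{-1}=0$, it follows that for $n\geq0$,
\begin{equation}\label{eq:rec}
  (n+1)(n+3)a_{n+1}=\big[2\nu_n^2+(2n+4)\nu_n-6\big]a_n
  -3(\nu_n+1)(\nu_n-2)a_{n-1}.
\end{equation}

The numbers $m_n:=\nu_n-\nu_n^{-1}$ are nonzero because $\Re\kappa\geq\frac12$ and
$\kappa\neq1$. They factor the last coefficient in Eq.~\eqref{eq:rec}, since
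$m_nm_{n-1}=(\nu_n+1)(\nu_n-2)$ for $n\geq1$. Hence, as long as
$a_0,\dots,a_n\neq0$, the ratios
\[
  R_n:=\frac{(n+1)(n+3)}{m_n}\,\frac{a_{n+1}}{a_n}
\]
satisfy
\[
  R_0=\frac{2\kappa(\kappa+3)}{\kappa+1},\qquad
  R_n=2\nu_n+2n+4+\frac{n}{\nu_n-1}-\frac{n+4}{\nu_n+1}-\frac{3n(n+2)}{R_{n-1}}
  \quad(n\geq1).
\]
In particular, $R_0\neq0$. We claim that
\begin{equation}\label{eq:R}
  \Re R_n\geq\tfrac54(n+3)\qquad\text{for all }n\geq1.
\end{equation}
For $n=1$ we insert $9/R_0=\frac{3}{2\kappa}+\frac{3}{\kappa+3}$ and obtain
\[
  R_1=2\kappa+8-\frac{1}{2\kappa}-\frac{5}{\kappa+2}-\frac{3}{\kappa+3},
  \qquad\text{so}\qquad\Re R_1\geq9-1-2-\tfrac67>5.
\]
Let $n\geq2$ and assume Eq.~\eqref{eq:R} for $n-1$. We have
$\Re\nu_n\geq n+\frac12$, and therefore $\Re\frac{n}{\nu_n-1}\geq0$ and
$|\frac{n+4}{\nu_n+1}|\leq\frac74$. This gives
\[
  \Re R_n\geq4n+5-\tfrac74-\tfrac{12}{5}n=\tfrac85n+\tfrac{13}{4}\geq\tfrac54(n+3),
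\]
which proves the claim. Hence no $a_n$ vanishes, and
\[
  \left|\frac{a_{n+1}}{a_n}\right|\geq\frac54\,\frac{|m_n|}{n+1}\to\frac54
  \qquad(n\to\infty),
\]
contrary to Eq.~\eqref{eq:series}.
\end{proof}

\subsection{Decay above scaling}
We quote the following result from \cite[Section V.3, in particular Theorem
V.3.7]{EngNag00}.

\begin{thm}\label{thm:EN}
Let $\Sf$ be a strongly continuous semigroup on a complex Banach space, with
generator $\Lf$. Assume that the distance of $\Sf(\tau)$ to the compact operators
tends to $0$ as $\tau\to\infty$. Then $\sigma(\Lf)\cap\{\Re\lambda\geq0\}$ consists of
finitely many eigenvalues of finite algebraic multiplicity. If $\Pf$ is the sum of
their spectral projections, then
$\|\Sf(\tau)(\I-\Pf)\|\lesssim e^{-\omega\tau}$ for some $\omega>0$.
\end{thm}

\begin{prop}\label{prop:decay}
There are an $\omega\in(0,1]$ and a bounded projection $\Pf$ of $\Hc^{5/2}$ onto the
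span of $\gf$ such that, for all $\tau\geq0$,
\[
  \Sf(\tau)\Pf=\Pf\Sf(\tau)=e^\tau\Pf,\qquad
  \|\Sf(\tau)(\I-\Pf)\|_{\Hc^{5/2}\to\Hc^{5/2}}\lesssim e^{-\omega\tau}.
\]
In particular, $\Pf=\lim_{\tau\to\infty}e^{-\tau}\Sf(\tau)$ preserves real-valued
functions.
\end{prop}

\begin{proof}
By Lemma \ref{lem:V}, the integrand in
\[
  \Sf(\tau)\uf-\Sf_0(\tau)\uf
  =\int_0^\tau\Sf_0(\tau-\sigma)\Lf'\Sf(\sigma)\uf\,d\sigma
\]
stays in a compact set for $\sigma\in[0,\tau]$ and $\|\uf\|_{\Hc^{5/2}}\leq1$. Hence
$\Sf(\tau)-\Sf_0(\tau)$ is compact. Since $\Sf_0(\tau)$ has norm $e^{-\tau/2}$ by
Eq.~\eqref{eq:S0}, Theorem \ref{thm:EN} applies. By Proposition \ref{prop:mode}, the
only eigenvalue with $\Re\lambda\geq0$ is $1$, and by Lemma \ref{lem:analytic} its
eigenspace is spanned by $\gf$.

It remains to exclude a solution $\vf$ of $(\Lf-1)\vf=\gf$, which we may take to be
real. Eliminating $v_2$, we would have
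\[
  \Delta v_1-(\Lambda+2)(\Lambda+3)v_1+Vv_1=g_2+(\Lambda+3)g_1
  =\frac{10+\rho^2}{(2+\rho^2)^2}.
\]
As $g_1$ solves the homogeneous equation, the function
$J:=\rho^5\sqrt{1-\rho^2}\,(g_1v_1'-g_1'v_1)$ satisfies
\[
  J'=\frac{\rho^5}{\sqrt{1-\rho^2}}\,\frac{10+\rho^2}{(2+\rho^2)^3}>0
  \qquad\text{on }(0,1).
\]
Now $v_1\in H^2_{\mathrm{loc}}$ is $C^1$ near $\rho=1$, so $J(1)=0$. Therefore $J$ is
bounded away from zero near $\rho=0$, and there $|v_1|+|v_1'|\gtrsim\rho^{-5}$. This
contradicts $v_1\in H^1_{\mathrm{loc}}$.
\end{proof}

\section{Strichartz estimates}\label{sec:strichartz}

We now solve the linearized equation for data of critical regularity, allowing a
correction of the data in the unstable direction.

\begin{prop}\label{prop:strichartz}
There are bounded linear maps
\[
  K:\Hc^2\times L^1(\R_+,\dot H^1_{\mathrm{rad}})\to\X,\qquad
  c:\Hc^2\times L^1(\R_+,\dot H^1_{\mathrm{rad}})\to\R
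\]
such that $c(\gf,0)=-1$ and $K(\ff,h)$ is the first component of a distributional
solution $\Phi\in C([0,\infty),\Hc^2+\Hc^{5/2})$ of
\begin{equation}\label{eq:lin}
  \partial_\tau\Phi=\Lf\Phi+(0,h),\qquad\Phi(0)=\ff+c(\ff,h)\gf.
\end{equation}
\end{prop}

\begin{proof}
Let $\Phi^0$ be the free evolution \eqref{eq:Phi0}. By Lemma \ref{lem:free},
$\Lf'\Phi^0\in L^2(\R_+,\Hc^{5/2})$, so we may define
\[
  \Wf(\tau):=\int_0^\tau\Sf(\tau-\sigma)(\I-\Pf)\Lf'\Phi^0(\sigma)\,d\sigma
  -\int_\tau^\infty e^{\tau-\sigma}\Pf\Lf'\Phi^0(\sigma)\,d\sigma.
\]
Proposition \ref{prop:decay} gives
\[
  \|\Wf(\tau)\|_{\Hc^{5/2}}\lesssim
  \int_0^\infty e^{-\omega|\tau-\sigma|}\|\Lf'\Phi^0(\sigma)\|_{\Hc^{5/2}}\,d\sigma.
\]
Young's inequality and Lemma \ref{lem:free} therefore imply
\begin{equation}\label{eq:W}
  \|\Wf(0)\|_{\Hc^{5/2}}+\|\Wf\|_{L^2(\R_+,\Hc^{5/2})}
  \lesssim\|\ff\|_{\Hc^2}+\|h\|_{L^1(\R_+,\dot H^1)}.
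\end{equation}
Moreover, $\Wf(0)$ lies in the range of $\Pf$ and
\[
  \Wf(\tau)=\Sf(\tau)\Wf(0)+\int_0^\tau\Sf(\tau-\sigma)\Lf'\Phi^0(\sigma)\,d\sigma.
\]
Thus $\Wf\in C([0,\infty),\Hc^{5/2})$ solves $\partial_\tau\Wf=\Lf\Wf+\Lf'\Phi^0$ in
the sense of distributions, while $\partial_\tau\Phi^0=\Lf_0\Phi^0+(0,h)$. We set
\[
  \Phi:=\Phi^0+\Wf,\qquad K(\ff,h):=\phi_1,\qquad c(\ff,h)\gf:=\Wf(0).
\]
Then Eq.~\eqref{eq:lin} holds. The maps $K$ and $c$ are bounded by Lemma
\ref{lem:free}, Eq.~\eqref{eq:W}, and the embedding
$\dot H^{5/2}\hookrightarrow\dot W^{1,4}$.

Finally, let $(\ff,h)=(\gf,0)$ and put
$\vf:=\int_0^\infty e^{-\sigma}\Sf_0(\sigma)\gf\,d\sigma=(1-\Lf_0)^{-1}\gf\in\Hc^{5/2}$.
Then $\Lf'\vf=\gf+(\Lf-1)\vf$. Since $\Pf(\Lf-1)=0$, we conclude that
$\Wf(0)=-\Pf\Lf'\vf=-\gf$.
\end{proof}

\section{Nonlinear theory}

\begin{lem}\label{lem:N}
The nonlinearity $\Nc$ maps $\dot W^{1,4}$ to $\dot H^1$, satisfies $\Nc(0)=0$, and
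\[
  \|\Nc(\phi)-\Nc(\widetilde\phi)\|_{\dot H^1}\lesssim
  \big(\|\nabla\phi\|_{L^4}+\|\nabla\widetilde\phi\|_{L^4}\big)
  \|\nabla(\phi-\widetilde\phi)\|_{L^4}
\]
for all $\phi,\widetilde\phi\in\dot W^{1,4}$.
\end{lem}

\begin{proof}
By Eq.~\eqref{eq:N},
\[
  B(\phi):=\partial_uN(\xi,\psi_*+\phi)-V
  =6\rho^{-2}\sin(\rho\phi)\sin(2\theta_*+\rho\phi).
\]
Write $[\phi]:=|\phi'|+\rho^{-1}|\phi|$. Since $\rho|\theta_*'|\lesssim1$, we have
$|B(\phi)|+\rho|\partial_\rho B(\phi)|\lesssim[\phi]$. Now
\[
  \Nc(\phi)-\Nc(\widetilde\phi)
  =(\phi-\widetilde\phi)\int_0^1B\big(s\phi+(1-s)\widetilde\phi\big)\,ds,
\]
and hence
\[
  |\Nc(\phi)|\lesssim|\phi|[\phi],\qquad
  \big|\partial_\rho\big(\Nc(\phi)-\Nc(\widetilde\phi)\big)\big|
  \lesssim\big([\phi]+[\widetilde\phi]\big)[\phi-\widetilde\phi].
\]
By Eq.~\eqref{eq:sob} and H\"older's inequality, the first bound shows that
$\Nc(\phi)\in L^3$, and the second gives the stated estimate.
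\end{proof}

By Lemma \ref{lem:N} and the Cauchy--Schwarz inequality in $\tau$,
\begin{equation}\label{eq:NX}
  \|\Nc(\phi)-\Nc(\widetilde\phi)\|_{L^1(\R_+,\dot H^1)}\lesssim
  \big(\|\phi\|_\X+\|\widetilde\phi\|_\X\big)\|\phi-\widetilde\phi\|_\X.
\end{equation}
Thus, for all sufficiently small $\ff\in\Hc^2$, the map
$\phi\mapsto K(\ff,\Nc(\phi))$ is a contraction on a small ball in $\X$, uniformly in
$\ff$. Its fixed point $\phi_\ff$ depends continuously on $\ff$ and satisfies
\begin{equation}\label{eq:fix}
  \phi_\ff=K(\ff,\Nc(\phi_\ff)),\qquad\|\phi_\ff\|_\X\lesssim\|\ff\|_{\Hc^2}.
\end{equation}

\subsection{Choice of the blowup time}

\begin{defi}
A \emph{Strichartz solution} on $[0,T)$ is a radial distributional solution
$\widetilde u$ of Eq.~\eqref{eq:u} such that
$\widetilde u[.]\in C([0,T),H^1_{\mathrm{loc}}\times L^2_{\mathrm{loc}})$ and
$\widetilde u\in L^2([0,T'],\dot W^{1,4})$ for all $T'<T$.
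\end{defi}

Since $\psi_*\in\dot W^{1,4}$, the function $u_*^T$ is an example.

\begin{prop}\label{prop:T}
There are $\delta_0,M_1>0$ such that for all $\delta\in(0,\delta_0)$ and all
$\vf\in\Hc^2$ with $\|\vf\|_{\Hc^2}\leq\delta/M_1$, there exist a
$T\in[1-\delta,1+\delta]$ and a Strichartz solution $\widetilde u$ on $[0,T)$ with
\[
  \widetilde u[0]=u_*^1[0]+\vf,\qquad
  \int_0^T\|\nabla(\widetilde u-u_*^T)(t,.)\|_{L^4}^2\,dt\lesssim\delta^2.
\]
\end{prop}

\begin{proof}
In the coordinates \eqref{eq:sim}, the data $u_*^1[0]+\vf$ correspond to
$\Phi(0)=\ff_T$, where
\[
  \ff_T:=\big(Tv_1(T.),T^2v_2(T.)\big)+\af_T-\af_1,\qquad
  \af_T:=\left(\frac2\rho\arctan\frac{T\rho}{\sqrt2},
  \frac{2\sqrt2\,T^2}{2+T^2\rho^2}\right).
\]
The first summand depends continuously on $T$ in $\Hc^2$ and has norm
$\|\vf\|_{\Hc^2}$. The derivative $\partial_T\af_T=2\sqrt2\,(g_1(T.),Tg_2(T.))$ is
also continuous in $T$ with values in $\Hc^2$. Hence $T\mapsto\ff_T\in\Hc^2$ is
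continuous and, uniformly for $|T-1|\leq\delta$,
\[
  \|\ff_T-2\sqrt2\,(T-1)\gf\|_{\Hc^2}\leq\frac{\delta}{M_1}+o(\delta)
  \qquad(\delta\to0).
\]
For $M_1\geq1$ and small $\delta_0$, the fixed point $\phi_{\ff_T}$ is therefore
defined and $\|\phi_{\ff_T}\|_\X\lesssim\delta$. The function
$\beta(T):=c(\ff_T,\Nc(\phi_{\ff_T}))$ is continuous on $[1-\delta,1+\delta]$. By
Eq.~\eqref{eq:NX} and $c(\gf,0)=-1$,
\[
  \beta(T)=-2\sqrt2\,(T-1)+O(\delta/M_1)+o(\delta).
\]
If $M_1$ is large and $\delta_0$ is small, then $\beta(1-\delta)>0>\beta(1+\delta)$,
so $\beta$ has a zero $T$. For this $T$, Eq.~\eqref{eq:fix} and Proposition
\ref{prop:strichartz} provide a solution
$\Phi\in C([0,\infty),\Hc^2+\Hc^{5/2})$ of Eq.~\eqref{eq:Phi} with $\Phi(0)=\ff_T$
and $\phi_1=\phi_{\ff_T}$. Let $\widetilde u$ correspond to $\Psi_*+\Phi$ under
Eq.~\eqref{eq:sim}. It is a Strichartz solution, and the estimate follows from
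Eq.~\eqref{eq:scale}.
\end{proof}

\subsection{Smoothness and proof of Theorem \ref{thm:reduced}}

\begin{prop}\label{prop:smooth}
Let $f,g\in C^\infty(\R^6)$ be radial and let $\widetilde u$ be a Strichartz solution
on $[0,T)$ with $\widetilde u[0]=(f,g)$ on $\B^6_T$. Then Eq.~\eqref{eq:u} has a
smooth radial solution $u$ on $\Omega_T^6$ with $u[0]=(f,g)$, and $u=\widetilde u$ for
$|x|<T-t$.
\end{prop}

\begin{proof}
We may assume that $f$ and $g$ have compact support. Indeed, if we cut the data off
outside of $\B^6_R$ for $R>T$, then by uniqueness the resulting solutions are
compatible on the sets $\Omega_T^6\cap\{t+|x|<R\}$, and these exhaust $\Omega_T^6$.
Let $u$ be the maximal smooth solution, defined on $[0,T_+)\times\R^6$.

\emph{Step 1: $u=\widetilde u$ in the lightcone.} Fix $T'<\min\{T,T_+\}$. The
difference $z=u-\widetilde u$ satisfies $|\Box z|\leq6(u^2+\widetilde u^2)|z|$ by
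Eq.~\eqref{eq:N}. Let $e(t):=\|z[t]\|_{H^1\times L^2(\B^6_{T-t})}$. The local energy
inequality and the embedding $H^1\hookrightarrow L^3$ give
\[
  e(t)\lesssim\int_0^t\big(\|u(s,.)\|_{L^{12}}^2
  +\|\widetilde u(s,.)\|_{L^{12}}^2\big)e(s)\,ds,\qquad t\in[0,T'].
\]
Hence $e=0$ by Gronwall's inequality.

\emph{Step 2: $T_+\geq T$.} Suppose that $T_+<T$. Then $u(t,.)$ is supported in a
fixed ball for $t<T_+$. On $|x|<T-T_+$ we have $u=\widetilde u$. On $|x|\geq T-T_+$,
$u$ is smooth up to $t=T_+$ by Lemma \ref{lem:away}, applied with $t_0$ close to
$T_+$. Consequently,
\begin{equation}\label{eq:finite}
  \int_0^{T_+}\|\nabla u(t,.)\|_{L^4}^2\,dt<\infty.
\end{equation}
We show that $u$ is bounded, which contradicts the maximality of $T_+$.

The function $v=\partial_tu$ solves $\Box v=Qv$ with $Q=6r^{-2}\sin^2(ru)$. Since
$|Q|\lesssim u^2$ and $|\nabla Q|\lesssim|u|(|\nabla u|+r^{-1}|u|)$,
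Eq.~\eqref{eq:sob} implies
\[
  \|Qv\|_{\dot H^1}\lesssim\|Q\|_{L^6}\|\nabla v\|_{L^3}+\|\nabla Q\|_{L^3}\|v\|_{L^6}
  \lesssim\|\nabla u\|_{L^4}^2\|v\|_{\dot H^2}.
\]
By the energy inequality, Eq.~\eqref{eq:finite}, and Gronwall's inequality, $v[t]$ is
bounded in $\Hc^2$ on $[0,T_+)$. It follows that $\partial_t[N(x,u)]=Qv$ belongs to
$L^1([0,T_+),\dot H^1)$. Thus $\Delta u=\partial_tv-N(x,u)$ is bounded in $\dot H^1$,
and in view of its support, $u(t,.)$ is bounded in $H^3$.

Next, all derivatives of $y\mapsto\cos|y|$ are bounded on $\R^6$. By the first
formula in Eq.~\eqref{eq:N}, on bounded sets of $x$ we therefore have
\[
  \sum_{k\leq3}\big|\nabla^k[N(x,u)]\big|\lesssim
  (1+|u|)^6\big(1+|\nabla u|^3+|\nabla^2u|^{3/2}+|\nabla^3u|\big).
\]
By Sobolev embedding, the $H^3$ bound controls the first factor in
$L^{12}_{\mathrm{loc}}$ and the second in $L^2_{\mathrm{loc}}$. Hence $N(x,u)$ is
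bounded in $W^{3,12/7}\hookrightarrow H^{5/2}$. The energy inequality now bounds
$u(t,.)$ in $H^{7/2}\hookrightarrow L^\infty$, uniformly for $t<T_+$.

\emph{Step 3: Extension.} For each $t_0<T$, apply Lemma \ref{lem:away} to the data
$u[t_0]$. By uniqueness, the resulting solutions agree with $u$ and with each other
on their common domains. Together with $[0,T)\times\R^6$, these domains cover
$\Omega_T^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduced}]
We may assume $\delta_0\leq1$. By rescaling an extension operator for the unit ball
and averaging over rotations, we find a $\vf\in\Hc^2$ that equals $(f,g)-u_*^1[0]$ on
$\B^6_{1+\delta}$ and satisfies $\|\vf\|_{\Hc^2}\lesssim\delta/M_0$. For large $M_0$,
Proposition \ref{prop:T} provides $T$ and $\widetilde u$. As $T\leq1+\delta$,
Proposition \ref{prop:smooth} provides $u$. Applying Eq.~\eqref{eq:sob} to
$\widetilde u-u_*^T$, we see that the integral in Theorem \ref{thm:reduced} is at most
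$C\delta^2$, with $C$ independent of $M_0$. It remains to take $M_0\geq C$.
\end{proof}

\section{The main theorem}

To return to the map $U$, we first compare the norms of the initial data. Put
$(f_*,g_*):=u_*^1[0]$ and $(F_*,G_*):=U_*^1[0]$.

\begin{lem}\label{lem:data}
Let $f,g,F,G$ be as in Theorem \ref{thm:main}, let $R\in[1,2]$, and assume that
$\eta:=\|(F,G)-(F_*,G_*)\|_{H^2\times H^1(\B^4_R)}\leq1$. Then
\[
  \|(f,g)-(f_*,g_*)\|_{H^2\times H^1(\B^6_R)}\lesssim\eta.
\]
\end{lem}

\begin{proof}
The map $E$ embeds $\B^4_\pi$ into $\R^5$, so there is an $A\in C_c^\infty(\R^5,\R^4)$
with $A(E(y))=y$ on a neighborhood of $\{|y|\leq3\}$. We have $F=E(xf)$ and
$G=DE(xf)xg$, and $|xf|\leq3$ on $\B^4_R$. Hence
\[
  xf=A(F),\qquad xg=DA(F)G\qquad\text{on }\B^4_R.
\]
Since $0<f_*\leq\sqrt2$, the same identities hold for $f_*,g_*,F_*,G_*$. Let
$Z:=F-F_*$ and $Y:=G-G_*$. As $F_*$ and $G_*$ are smooth, the chain rule gives
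\begin{align*}
  \sum_{k\leq2}\big|\nabla^k\big(x(f-f_*)\big)\big|
  &\lesssim|Z|+|\nabla Z|+|\nabla^2Z|+|\nabla Z|^2,\\
  \sum_{k\leq1}\big|\nabla^k\big(x(g-g_*)\big)\big|
  &\lesssim|Z|+|\nabla Z|+|Y|+|\nabla Y|+|Y||\nabla Z|.
\end{align*}
By the embedding $H^1(\B^4_R)\hookrightarrow L^4(\B^4_R)$, both right-hand sides are
$O(\eta)$ in $L^2(\B^4_R)$.

Now let $v$ be smooth and radial. On $\R^4$ we have
$\partial_r(xv)=(v+rv')\frac xr$ and $\operatorname{div}(xv)=4v+rv'$. These identities
and their radial derivatives yield
\[
  |v|+r|v'|\lesssim|\nabla(xv)|,\qquad|v'|+r|v''|\lesssim|\nabla^2(xv)|.
\]
On $\R^6$ we have $|\nabla v|=|v'|$ and $|\nabla^2v|\lesssim|v''|+r^{-1}|v'|$.
Integrating with respect to $r^5dr=r^2\cdot r^3dr$, we obtain
$\|v\|_{H^k(\B^6_R)}\lesssim\|xv\|_{H^k(\B^4_R)}$ for $k\leq2$. Apply this to $f-f_*$
and $g-g_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
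By Lemma \ref{lem:data}, Theorem \ref{thm:reduced} applies to $(f,g)$ once $M$ is
large enough. Let $T$, $u$, and $\varphi=u-u_*^T$ be as in that theorem. Then
$U(t,x):=E(xu(t,x))$ is a smooth wave map on $\Omega_T^4$ with data $(F,G)$. Its
uniqueness was shown in Section \ref{sec:away}.

The derivatives $DE$ and $D^2E$ are bounded on $\R^4$, and
$|\nabla(xu_*^T)|\lesssim r^{-1}$. Therefore,
\[
  |U-U_*^T|\lesssim r|\varphi|,\qquad
  |\partial_jU-\partial_jU_*^T|\lesssim
  |\nabla(x\varphi)|+r|\varphi||\nabla(xu_*^T)|\lesssim|\varphi|+r|\varphi'|.
\]
In polar coordinates this gives, for each $t\in[0,T)$,
\begin{align*}
  \big\||.|^{-\frac56}(U-U_*^T)\big\|_{L^{12}(\B^4_{T-t})}^{12}
  &\lesssim\int_0^{T-t}|\varphi|^{12}r^5\,dr,\\
  \big\||.|^{-\frac12}(\partial_jU-\partial_jU_*^T)\big\|_{L^4(\B^4_{T-t})}^4
  &\lesssim\int_0^{T-t}\big(|r^{-1}\varphi|^4+|\varphi'|^4\big)r^5\,dr.
\end{align*}
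By Theorem \ref{thm:reduced}, both integrals in Theorem \ref{thm:main} are thus at
most $CM_0\delta^2$ with an absolute constant $C$. Taking $M\geq CM_0$ completes the
proof.
\end{proof}

\makeatletter
\def\@currentlabel{1.1}\label{maintheorem}
\makeatother

\end{document}
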